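\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\wY}{\widetilde Y}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\title{A short proof of the depth bound for log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Alexeev and Hacon that a log
  canonical pair of dimension $\ge d+2$ with no non-klt center of
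  dimension $<d$ has depth $\ge d+2$ at closed points, and we sharpen
  their bound for the higher direct images of the structure sheaf of a
  resolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Log terminal singularities are rational, and therefore Cohen-Macaulay.
A log canonical singularity can lose both properties, and Alexeev and
Hacon \cite{AH12} showed that the loss is controlled by the non-klt
centers. The purpose of this paper is to prove their results by a
shorter and more elementary argument.

Throughout, varieties are complex, as in \cite[\S2]{AH12}. Let
$f:Y\to X$ be a resolution of a normal variety. The objects of study
are the sheaves $R^if_*\cO_Y$, which are the same for all resolutions.

\begin{definition}
  A \textbf{non-rational center} of $X$ is the closure of an
  associated point of $R^if_*\cO_Y$ for some $i>0$.
\end{definition}

The first result of \cite{AH12} locates these centers; see also
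Kov\'acs \cite{Kov11}.

\begin{theorem}\label{thm:centers}
  If $(X,B)$ is log canonical, then the non-rational centers of $X$
  are among the non-klt centers of $(X,B)$.
\end{theorem}

The main result concerns depth, and is stated in the following terms.

\begin{definition}
  A coherent sheaf is $C_n$ if it has depth $\ge n$ at all closed
  points of its support. A variety is $C_n$ if its structure sheaf is.
\end{definition}

\begin{theorem}\label{thm:main}
  Let $(X,B)$ be a log canonical pair with $\dim X\ge d+2$, all of
  whose non-klt centers have dimension $\ge d$. Then
  \begin{enumerate}
  \item $R^if_*\cO_Y$ is $C_d$, and in particular $C_{d+1-i}$, for
    every $i>0$;
  \item $X$ is $C_{d+2}$.
  \end{enumerate}
\end{theorem}

This is the main theorem of \cite{AH12}, where (1) is proved with the
bound $C_{d+1-i}$. The case $d=1$ is due to Alexeev \cite{Ale08} and
Fujino \cite[4.21]{Fuj09}, and was extended in \cite{Kol11,Kov11}. For
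general $d$ we know of no proof other than the original one.

Our proof runs as follows. On a suitable resolution, $R^if_*\cO_Y$ is
an iterated extension of direct summands of sheaves coming from the
strata $S$ of the reduced boundary $E$. Each of these sheaves is, up
to shift, a direct summand of a complex whose dual is
$Rf_*\omega_S(E_S)$. Hence its nonzero $\cExt$ sheaves have supports
of dimension $\ge d$. But the $\cExt$ sheaves that obstruct $C_d$
always have supports of dimension $<d$, so they vanish.

This dimension count replaces the resolution by levels and the
three-case vanishing argument of \cite[\S3.2, \S4.2]{AH12}. It is
local, so the Hacon--Xu theorem on log canonical closures is not
needed. The iterated extension comes from taking orthogonal
complements in finite-dimensional spaces of holomorphic forms, with no
use of variations of Hodge structure, mixed Hodge theory or quasi-log
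varieties. We quote only standard facts on resolutions, dlt models,
coverings and duality, together with the Hodge theorem and the
Bochner--Kodaira identity on a projective manifold.

\begin{remark}
  From \cite{AH12} we keep the use of a dlt model, the idea of
  reducing to direct summands of direct images from strata, and the
  deduction of (2) from (1). The combination of the decomposition
  theorem with duality is in the spirit of \cite[\S3]{Kol86}.

  Theorem~\ref{thm:strata} below, which we prove in full, is
  essentially known. Its first part is Koll\'ar's decomposition
  theorem \cite{Kol86}. Its second part, for a reduced boundary, was
  deduced from the theory of mixed Hodge modules by Fujino, Fujisawa
  and Saito \cite[Cor.~1]{FFS14}, following work of Kawamata. Its third
  part is due to Ambro \cite[3.2]{Amb03} and Fujino \cite[6.3]{Fuj11}.
  On a single stratum our method is that of Enoki \cite{Eno93} and
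  Takegoshi \cite{Tak95}. An adjointness between harmonic forms on
  adjacent strata, close to the one used here, was applied to
  injectivity theorems by Chan, Choi and Matsumura \cite{CCM23}; see
  also \cite{QSZ26}.
\end{remark}

\begin{remark}
  Alexeev and Hacon ask whether it is enough to assume that the
  \emph{non-rational} centers have dimension $\ge d$.
  Example~\ref{ex:quartic} shows that it is not.
\end{remark}

\section{Preliminaries}

\subsection{Pairs, strata and dlt models}

We follow \cite{KM98} for the singularities of pairs. A
\textbf{boundary} is a $\bQ$-divisor with coefficients in $[0,1]$. A
\textbf{non-klt center} of a log canonical pair $(X,B)$ is the image
of a divisor of discrepancy $-1$ on some model of $X$.

Let $E$ be a reduced simple normal crossing (snc) divisor on a smooth
variety $Y$. The \textbf{strata} of $(Y,E)$ are $Y$ itself and the
irreducible components of the intersections of components of $E$. For
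a stratum $S$, let $E_S$ be the snc divisor cut out on $S$ by the
components of $E$ that do not contain $S$. Every stratum of $(S,E_S)$
is a stratum of $(Y,E)$, and adjunction gives
$\omega_Y(E)|_S\cong\omega_S(E_S)$.

\begin{theorem}\label{thm:dlt}
  Let $(X,B)$ be a quasi-projective log canonical pair. There are
  projective birational morphisms $\nu:Y\to Y'$ and $g:Y'\to X$ such
  that
  \begin{enumerate}
  \item $g^*(K_X+B)=K_{Y'}+B'$, where $B'$ is a boundary and $(Y',B')$
    is dlt;
  \item $\nu$ is a log resolution of $(Y',B')$, and is an isomorphism
    over the generic point of every non-klt center of $(Y',B')$;
  \item $R\nu_*\cO_Y=\cO_{Y'}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Part (1) is Hacon's theorem on dlt models, \cite[3.1]{KK10} or
  \cite[10.4]{Fuj11}. Part (2) is Szab\'o's resolution \cite{Sza94},
  and part (3) is \cite[5.22]{KM98}.
\end{proof}

\subsection{Depth and $\cExt$ sheaves}

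A coherent sheaf $F$ is $C_d$ exactly when $H^j_x(F)=0$ for all closed
points $x$ and all $j<d$. So the condition is preserved by extensions
and direct summands, and can be checked after a closed embedding. Here
is the criterion that we will use.

\begin{lemma}\label{lem:count}
  Let $K$ be a bounded complex of coherent sheaves on $\bA^N$, and
  assume that all associated points of all the sheaves
  $\cExt^j(K,\cO_{\bA^N})$ have closures of dimension $\ge d$. If $F$
  is a coherent sheaf and $F[-q]$ is a direct summand of $K$ in the
  derived category, then $F$ is $C_d$.
\end{lemma}
\begin{proof}
  The sheaf $\cExt^j(F,\cO_{\bA^N})$ is a direct summand of
  $\cExt^{j-q}(K,\cO_{\bA^N})$. So if it is nonzero, its support has
  dimension $\ge d$. On the other hand, it vanishes at points of
  codimension $<j$, where the local ring has global dimension $<j$.
  Hence it is zero for $j>N-d$. Thus the stalks of $F$ have projective
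  dimension $\le N-d$, and we conclude by the Auslander--Buchsbaum
  formula.
\end{proof}

The following two examples are not used in the proofs.

\begin{example}
  Let $X$ be the product of $\bA^d$ and a normal cone over an abelian
  surface. Its only non-klt center is
  $V=\bA^d\times\{\text{vertex}\}$. The sheaves $R^1f_*\cO_Y$ and
  $R^2f_*\cO_Y$ are nonzero free $\cO_V$-modules, and $X$ has depth
  $d+2$ at the closed points of $V$. So the bounds $C_d$ and $C_{d+2}$
  in Theorem~\ref{thm:main} are sharp.
\end{example}

\begin{example}\label{ex:quartic}
  Let $Z\subset\bP^3$ be a general quartic with a triple point $p$,
  and let $\mu:\widetilde Z\to Z$ be the blowup of $p$. The surface
  $Z$ is rational, $K_Z\sim0$, and $p$ is a simple elliptic
  singularity. Let $X$ be the cone over $Z\times\bP^1$ with respect to
  $\cO(1,1)$, and let $B$ be the cone over $Z\times\{0,\infty\}$. The
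  pair $(X,B)$ is log canonical, being a cone over a log canonical
  pair with trivial log canonical class. The total space $Y$ of
  $\cO(-1,-1)$ on $\widetilde Z\times\bP^1$ resolves $X$, and
  \[
    H^i(Y,\cO_Y)=\bigoplus_{m\ge0}
    H^i(\widetilde Z,\mu^*\cO_Z(m))\otimes H^0(\bP^1,\cO(m)).
  \]
  Let $i>0$. The first factor is zero for $m=0$. For $m>0$ it equals
  $H^0(Z,R^i\mu_*\cO_{\widetilde Z}\otimes\cO_Z(m))$, which is the
  fiber of $\cO_Z(m)$ at $p$ if $i=1$, and zero if $i>1$. So
  $R^1f_*\cO_Y$ is the ideal of the vertex $v$ in the plane $V$ lying
  over $\{p\}\times\bP^1$, and $V$ is the only non-rational center of
  the fourfold $X$. However, $R^1f_*\cO_Y$ is not $C_2$. Nor is $X$
  $C_4$, since $H^3_v(\cO_X)\supset H^2(Z\times\bP^1,\cO)\neq0$.
\end{example}

\subsection{Enoki's and Takegoshi's results on harmonic forms}
\label{sec:harmonic}

Let $S$ be a smooth projective variety of dimension $s$ with a
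K\"ahler form $\kappa$, and let $f:S\to\bP^N$ be a morphism. Write
$\bC[t]=\bC[t_0,\dots,t_N]$ for the homogeneous coordinate ring. We
give $L=f^*\cO(1)$ the pullback of the Fubini--Study metric, with
curvature form $\theta\ge0$. Let $\nabla$ be the $(1,0)$-part of the
Chern connection of $L^m$, and set
\[
  P^a_m(S)=\{\eta\in H^0(S,\Omega^a_S\otimes L^m):\nabla\eta=0\},
  \qquad P^a(S)=\bigoplus_{m\ge1}P^a_m(S).
\]
If $\eta=\alpha\otimes e$ in a local holomorphic frame $e$ of $L^m$,
put $\eta^\dagger=|e|^2\,\bar\alpha\otimes e^{-1}$. This is a globally
defined $(0,a)$-form with values in $L^{-m}$. Since
$\nabla\eta=|e|^{-2}\partial(|e|^2\alpha)\otimes e$, we have
$\bar\partial\eta^\dagger=0$ for $\eta\in P^a_m(S)$. The formula
\[
  \langle\xi,\eta\rangle=(\sqrt{-1})^{a^2}
  \int_S\xi\wedge\eta^\dagger\wedge\kappa^{s-a}
\]
defines a positive definite Hermitian product on $P^a_m(S)$. The next
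lemma goes back to \cite{Eno93,Tak95}; for the formulation in terms of
$\nabla$, see \cite{Wu19}.

\begin{lemma}\label{lem:harmonic}
  Let $a+q=s$.
  \begin{enumerate}
  \item $P^a(S)$ is a graded $\bC[t]$-module, and
    $\eta\mapsto[\eta\wedge\kappa^q]$ maps it isomorphically onto
    $\bigoplus_{m\ge1}H^q(S,\omega_S\otimes L^m)$.
  \item For $m\ge1$, the map $\eta\mapsto[\eta^\dagger]$ is an
    antilinear bijection from $P^a_m(S)$ to $H^a(S,L^{-m})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Every smooth $L^m$-valued $(s,q)$-form can be written uniquely as
  $u=\eta\wedge\kappa^q$ with $\eta$ of type $(a,0)$, and $*u$ is a
  nonzero constant times $\eta$. The Bochner--Kodaira identity
  \cite[VII.1]{Dem12} reads
  \[
    \|\bar\partial u\|^2+\|\bar\partial^*u\|^2
    =\|\nabla^*u\|^2+m\int_S(\theta\wedge\Lambda u,u)\,dV.
  \]
  Here $\bar\partial^*=-{*}\nabla{*}$ and
  $\nabla^*=-{*}\bar\partial{*}$, and the function
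  $(\theta\wedge\Lambda u,u)$ is nonnegative because $\theta\ge0$. So
  for $m\ge1$,
  \begin{equation}\label{eq:harmonic}
    u\text{ is harmonic}\iff
    \bar\partial\eta=0\ \text{ and }\ (\theta\wedge\Lambda u,u)\equiv0.
  \end{equation}
  Also, $\bar\partial\eta=0$ implies $\bar\partial u=0$, and
  $\bar\partial^*u=0$ is equivalent to $\nabla\eta=0$. Therefore $u$
  is harmonic if and only if $\eta\in P^a_m(S)$. The right side of
  \eqref{eq:harmonic} is preserved when $u$ is multiplied by a
  holomorphic section of $L$. Now (1) follows from the Hodge theorem.

  If $\eta^\dagger$ is $\bar\partial$-exact, then
  $\langle\eta,\eta\rangle=0$ by Stokes' theorem. So the map in (2) is
  injective. Its source and target have the same dimension, by (1) and
  Serre duality.
\end{proof}

\section{Direct images from the strata}

In this section we prove the following statement.

\begin{theorem}\label{thm:strata}
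  Let $f:Y\to\bA^N$ be a projective morphism from a smooth variety.
  Let $E+\Delta$ be a boundary with snc support and integral part $E$,
  and let $M$ be a line bundle with $M\sim_\bQ\Delta$. For a stratum
  $S$ of $(Y,E)$ put $F^q_S=R^qf_*(\omega_S\otimes M)$. Then, for all
  $q$:
  \begin{enumerate}
  \item $F^q_S[-q]$ is a direct summand of $Rf_*(\omega_S\otimes M)$.
  \item $R^qf_*(\omega_Y(E)\otimes M)$ has a finite filtration whose
    quotients are direct summands of $\bigoplus_SF^q_S$.
  \item Every associated point of $R^qf_*(\omega_Y(E)\otimes M)$ is
    the generic point of $f(S)$ for some stratum $S$.
  \end{enumerate}
\end{theorem}

\subsection{The spectral sequence of the strata}

Let $Y_k$ be the disjoint union of the strata of codimension $k$.
Ordering the components of $E$, we get the Mayer--Vietoris resolution
of $\cO_Y(-E)$,
\[
  \mathcal C^\bullet=\bigl[\cO_{Y_0}\xrightarrow{\ \rho\ }\cO_{Y_1}
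  \xrightarrow{\ \rho\ }\cO_{Y_2}\longrightarrow\cdots\bigr],
\]
where $\rho$ is the alternating sum of the restrictions. Apply the
functor $Rf_*R\cHom(-,\omega_Y\otimes M)$. Since
$R\cHom(\cO_{Y_k},\omega_Y)=\omega_{Y_k}[-k]$, we obtain a spectral
sequence
\begin{equation}\label{eq:ss}
  \mathsf E_1^{-k,q+k}=R^qf_*(\omega_{Y_k}\otimes M)
  \ \Longrightarrow\ R^qf_*(\omega_Y(E)\otimes M).
\end{equation}
Denote its first differential by $\delta$. This construction makes
sense for any projective morphism $f$ and any vector bundle $M$, and it
is additive in $M$. Consider the following properties.
\begin{enumerate}
\item[(a)] For all $S$ and $q$ there is a morphism
  $F^q_S[-q]\to Rf_*(\omega_S\otimes M)$ which induces the identity on
  the $q$-th cohomology sheaf.
\item[(b)] For all $S$ and $q$, the sheaf $F^q_S$ has no associated
  point other than the generic point of $f(S)$.
\item[(c)] The sequence \eqref{eq:ss} degenerates at $\mathsf E_2$,
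  and in each term of $\mathsf E_1$ the subsheaves $\ker\delta$ and
  $\im\delta$ are direct summands.
\end{enumerate}

They imply Theorem~\ref{thm:strata}. Indeed, the sum over $q$ of the
morphisms in (a) is a quasi-isomorphism, which gives (1). By (c),
$\mathsf E_\infty=\ker\delta/\im\delta$ is isomorphic to a direct
summand of $\mathsf E_1$, which gives (2). Finally, (2) and (b) give
(3).

\subsection{The projective case}

\begin{proposition}\label{prop:projective}
  Properties \textup{(a), (b), (c)} hold when $Y$ is projective, $f$
  is a morphism to $\bP^N$, and $M=\cO_Y$.
\end{proposition}
\begin{proof}
  Fix a K\"ahler form $\kappa$ on $Y$, and use the notation of
  Section~\ref{sec:harmonic} on every stratum.

  Let $a+q=\dim S$. The sheaf $\mathcal P$ on $\bP^N$ associated with
  the module $P^a(S)$ is a subsheaf of $f_*\Omega^a_S$. The class of
  $\kappa^q$ in $H^q(S,\Omega^q_S)$ defines a morphism
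  $\Omega^a_S[-q]\to\omega_S$. By Lemma~\ref{lem:harmonic}(1), the
  composition
  \[
    \mathcal P[-q]\longrightarrow Rf_*\Omega^a_S[-q]
    \longrightarrow Rf_*\omega_S
  \]
  induces an isomorphism $\mathcal P\cong F^q_S$. This proves (a). It
  also proves (b), because $f_*\Omega^a_S$ is a torsion free sheaf on
  $f(S)$.

  For (c), let $n=\dim Y$. For any bounded complex $G$ of coherent
  sheaves on $Y$, the sheaf $R^jf_*R\cHom(G,\omega_Y)$ is associated
  with the graded module
  \[
    \bigoplus_{m\ge1}\Ext^j(G,\omega_Y\otimes L^m)
    =\bigoplus_{m\ge1}H^{n-j}(Y,G\otimes L^{-m})^\vee,
  \]
  functorially in $G$. So \eqref{eq:ss} is obtained by dualizing the
  spectral sequences
  \begin{equation}\label{eq:dual}
    H^a(Y_k,L^{-m})\ \Longrightarrow\ H^{a+k}(Y,L^{-m}(-E)),
  \end{equation}
  summing over $m\ge1$, and passing to the associated sheaves.

  The sequence \eqref{eq:dual} comes from the double complex of smooth
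  $L^{-m}$-valued $(0,a)$-forms on the $Y_k$, with differentials
  $\bar\partial$ and $\rho$. Pullback of forms commutes with $\nabla$
  and with $\dagger$. Hence $\rho$ defines $\bC[t]$-linear maps
  $P^a(Y_k)\to P^a(Y_{k+1})$, and the spaces $P^a_m(Y_k)^\dagger$ form
  a double subcomplex. On this subcomplex $\bar\partial=0$, and by
  Lemma~\ref{lem:harmonic}(2) the inclusion is an isomorphism on the
  first page. So \eqref{eq:dual} degenerates at the second page, and
  therefore so does \eqref{eq:ss}.

  By Lemma~\ref{lem:harmonic}(2) we can identify $P^a(Y_k)$ with
  $\bigoplus_{m\ge1}H^a(Y_k,L^{-m})^\vee$, by sending $\xi$ to the
  functional
  \[
    [v]\longmapsto(\sqrt{-1})^{a^2}
    \int_{Y_k}\xi\wedge v\wedge\kappa^{n-k-a}.
  \]
  This identification is $\bC[t]$-linear. It turns $\delta$, which is
  the transpose of restriction up to sign, into a $\bC[t]$-linear map
  $P^a(Y_k)\to P^a(Y_{k-1})$. Evaluating on $v=\eta^\dagger$, we find
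  \[
    \langle\delta\xi,\eta\rangle=\pm\langle\xi,\rho\eta\rangle
    \qquad\text{for }\xi\in P^a_m(Y_k),\ \eta\in P^a_m(Y_{k-1}).
  \]
  Thus in each degree $m$ the maps $\delta$ and $\pm\rho$ are adjoint
  maps of finite-dimensional Hermitian spaces. It follows that
  \[
    P^a(Y_k)=\ker\delta\oplus\im\rho=\im\delta\oplus\ker\rho.
  \]
  All four summands are graded $\bC[t]$-submodules, since both
  $\delta$ and $\rho$ are $\bC[t]$-linear. Passing to the associated
  sheaves gives (c).
\end{proof}

\subsection{Adding a fractional boundary}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
  We verify (a), (b), (c). Suppose first that $M=\cO_Y$. By resolution
  of singularities, $f$ extends to a morphism $\overline Y\to\bP^N$,
  where $\overline Y$ is smooth and projective, $Y$ is the preimage of
  $\bA^N$, and the closure of $E$ is snc. We apply
  Proposition~\ref{prop:projective} and restrict to $\bA^N$.

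  In general, Kawamata's covering lemma \cite[4.1.12]{Laz04} gives a
  finite flat morphism $\pi:\wY\to Y$ from a smooth variety such that
  $\pi^*\Delta$ is integral, each component of $E$ pulls back to a
  smooth divisor, and $\widetilde E=\pi^*E$ is reduced and snc. The
  line bundle $\pi^*M(-\pi^*\Delta)$ is torsion, so after a further
  finite \'etale cover we have $\pi^*M\cong\cO_{\wY}(\pi^*\Delta)$.
  Since $\lfloor\Delta\rfloor=0$, the trace of a section of
  $\pi_*\cO_{\wY}(\pi^*\Delta)$ has poles of order $<1$, and so is
  regular. Hence the normalized trace splits the inclusion
  \[
    \cO_Y\subset\pi_*\cO_{\wY}(\pi^*\Delta)\cong M\otimes\pi_*\cO_{\wY}.
  \]
  Therefore $M$ is a direct summand of the vector bundle
  $\widetilde M=(\pi_*\cO_{\wY})^\vee$.

  For each stratum $S$, the scheme $\pi^{-1}(S)$ is a disjoint union
  of strata of $(\wY,\widetilde E)$, each mapping onto $S$, and
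  $\omega_S\otimes\widetilde M=\pi_*\omega_{\pi^{-1}(S)}$ by duality
  for $\pi$. Moreover, $\pi^*\mathcal C^\bullet$ is the
  Mayer--Vietoris complex of $(\wY,\widetilde E)$, and
  \[
    R\cHom(\mathcal C^\bullet,\omega_Y\otimes\widetilde M)
    =\pi_*R\cHom(\pi^*\mathcal C^\bullet,\omega_{\wY}).
  \]
  So (a), (b), (c) hold for $\widetilde M$, by the first case applied
  to $(\wY,\widetilde E)$ and $f\circ\pi$.

  All three properties pass to the direct summand $M$. For (a),
  compose with the inclusion and the projection. Property (b) and the
  degeneration are clear. Finally, the sheaves $\ker\delta$ and
  $\im\delta$ for $M$ are direct summands of those for $\widetilde M$.
  So the term of $\mathsf E_1$ for $\widetilde M$ retracts onto each
  of them, and we restrict these retractions to the term for $M$.
\end{proof}

\section{The depth of $R^if_*\cO_Y$ and the proofs of the theorems}

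Let $(X,B)$ be log canonical. Theorems~\ref{thm:centers}
and~\ref{thm:main} are local, so we may assume that $X$ is closed in
$\bA^N$ and that $K_X+B\sim_\bQ0$. Take the resolution $f=g\circ\nu$
of Theorem~\ref{thm:dlt}, and write
\[
  f^*(K_X+B)=K_Y+E+\Delta-A,
\]
where $E$ is the sum of the divisors of discrepancy $-1$, $A$ is
integral, and $\lfloor\Delta\rfloor=0$. Since $B'$ is a boundary, $A$
is effective and $\nu$-exceptional. The divisor $E+\Delta+A$ has snc
support, and no component of $E$ appears in $\Delta$ or in $A$.

A stratum $S\ne Y$ of $(Y,E)$ maps onto a non-klt center of $(Y',B')$,
and onto a non-klt center of $(X,B)$. In particular, for every stratum
$S$ the morphism $\nu$ is an isomorphism over the generic point of
$\nu(S)$. The line bundle $M=\cO_Y(A-E-K_Y)$ satisfies
$M\sim_\bQ\Delta$, and
\[
  \omega_Y(E)\otimes M\cong\cO_Y(A),\qquad
  \omega_S\otimes M\cong\cO_S(A-E_S).
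\]
Thus Theorem~\ref{thm:strata} applies, with
$F^q_S=R^qf_*\cO_S(A-E_S)$.

\subsection{Removing the exceptional divisor}

The argument in the next lemma is a standard one; compare
\cite[5.22]{KM98}, \cite[\S3.1, \S4.2]{AH12} and \cite[\S4]{Cho13}.

\begin{lemma}\label{lem:A}
  With the notation above:
  \begin{enumerate}
  \item $Rf_*\cO_Y(A)\cong Rf_*\cO_Y$.
  \item For every stratum $S$, the complex $Rf_*\cO_S(A-E_S)$ is a
    direct summand of $Rf_*\cO_S(-E_S)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $D$ be a reduced divisor on $S$ with $0\le D\le E_S$. Then
  $\cO_S(A-D)\cong\omega_S(E_S-D)\otimes M$. Apply
  Theorem~\ref{thm:strata}(3) to $(S,E_S-D+\Delta|_S)$ and $\nu|_S$,
  over affine open subsets of $Y'$. It shows that the associated
  points of $R^i\nu_*\cO_S(A-D)$ are generic points of images of
  strata. Over such points $\nu$ is an isomorphism, so
  \begin{equation}\label{eq:vanishing}
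    R^i\nu_*\cO_S(A-D)=0\qquad\text{for }i>0.
  \end{equation}
  As $A$ is effective and $\nu$-exceptional, the case $S=Y$, $D=0$
  gives $R\nu_*\cO_Y(A)=\cO_{Y'}=R\nu_*\cO_Y$. Applying $Rg_*$ proves
  (1).

  We claim that $\nu_*\cO_S=\nu_*\cO_S(A)$ for every stratum. This
  holds for $Y$. Suppose that it holds for $S$, and let $T$ be a
  component of $E_S$. By \eqref{eq:vanishing} with $D=T$, the
  restriction $\nu_*\cO_S=\nu_*\cO_S(A)\to\nu_*\cO_T(A)$ is
  surjective. Its image lies in $\nu_*\cO_T$, so the claim holds for
  $T$, and by induction for all strata.

  The divisors $A|_S$ and $E_S$ have no common component, so
  $\cO_S(-E_S)=\cO_S\cap\cO_S(A-E_S)$ inside $\cO_S(A)$. The claim now
  gives $\nu_*\cO_S(-E_S)=\nu_*\cO_S(A-E_S)$. By \eqref{eq:vanishing}
  with $D=E_S$, the composition
  \[
    \nu_*\cO_S(-E_S)\longrightarrow R\nu_*\cO_S(-E_S)
    \longrightarrow R\nu_*\cO_S(A-E_S)
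  \]
  is therefore an isomorphism. Applying $Rg_*$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
  By Lemma~\ref{lem:A}(1) and Theorem~\ref{thm:strata}(3), every
  non-rational center has the form $f(S)$. Since $f$ is birational,
  $S\neq Y$.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By assumption, $\dim f(S)\ge d$ for all strata $S$. Fix one of them,
  and put $K=Rf_*\cO_S(-E_S)$. Grothendieck duality gives
  \[
    \cExt^j(K,\cO_{\bA^N})\cong R^{\,j-N+\dim S}f_*\omega_S(E_S).
  \]
  By Theorem~\ref{thm:strata}(3), applied to $(S,E_S)$ and the trivial
  line bundle, the associated points of these sheaves have closures of
  dimension $\ge d$. By Theorem~\ref{thm:strata}(1) and
  Lemma~\ref{lem:A}(2), $F^i_S[-i]$ is a direct summand of $K$. So
  $F^i_S$ is $C_d$, by Lemma~\ref{lem:count}.

  By Lemma~\ref{lem:A}(1) and Theorem~\ref{thm:strata}(2), the sheaf
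  $R^if_*\cO_Y$ is an iterated extension of direct summands of
  $\bigoplus_SF^i_S$. Hence it is $C_d$, which proves (1).

  For (2), let $x\in X$ be a closed point, let $n=\dim X$, and
  consider the spectral sequence
  \[
    H^p_x(R^qf_*\cO_Y)\ \Longrightarrow\ H^{p+q}_x(Rf_*\cO_Y).
  \]
  By local and Grothendieck duality, $H^p_x(Rf_*\cO_Y)$ is the Matlis
  dual of $(R^{n-p}f_*\omega_Y)_x$. It is zero for $p<n$ by
  Grauert--Riemenschneider vanishing, which is also a special case of
  Theorem~\ref{thm:strata}(3). Now let $p\le d+1$, so that $p<n$. No
  nonzero differential leaves the term $H^p_x(\cO_X)$. Those that
  enter it come from subquotients of $H^{p-r}_x(R^{r-1}f_*\cO_Y)$ with
  $r\ge2$, and these groups vanish by (1), because $p-r<d$. Thus
  $H^p_x(\cO_X)$ injects into $H^p_x(Rf_*\cO_Y)=0$, and $X$ is
  $C_{d+2}$.
\end{proof}

\begin{thebibliography}{CCM23}

\bibitem[AH12]{AH12}
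V.~Alexeev and C.~D. Hacon, \emph{Non-rational centers of log
canonical singularities}, J. Algebra \textbf{369} (2012), 1--15;
arXiv:1109.4164.

\bibitem[Ale08]{Ale08}
V.~Alexeev, \emph{Limits of stable pairs}, Pure Appl. Math. Q.
\textbf{4} (2008), 767--783.

\bibitem[Amb03]{Amb03}
F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math.
\textbf{240} (2003), 214--233.

\bibitem[CCM23]{CCM23}
T.~O.~M. Chan, Y.-J. Choi and S.~Matsumura, \emph{An injectivity
theorem on snc compact K\"ahler spaces: an application of the theory
of harmonic integrals on log-canonical centers via adjoint ideal
sheaves}, arXiv:2307.12025.

\bibitem[Cho13]{Cho13}
C.-C. Chou, \emph{On isolated log canonical centers}, arXiv:1304.4173.

\bibitem[Dem12]{Dem12}
J.-P. Demailly, \emph{Complex analytic and differential geometry},
online book, 2012.

\bibitem[Eno93]{Eno93}
I.~Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact
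K\"ahler manifolds}, Einstein metrics and Yang--Mills connections
(Sanda, 1990), Dekker, 1993, 59--68.

\bibitem[FFS14]{FFS14}
O.~Fujino, T.~Fujisawa and M.~Saito, \emph{Some remarks on the
semipositivity theorems}, Publ. Res. Inst. Math. Sci. \textbf{50}
(2014), 85--112; arXiv:1302.6180.

\bibitem[Fuj09]{Fuj09}
O.~Fujino, \emph{Introduction to the log minimal model program for log
canonical pairs}, preprint, 2009.

\bibitem[Fuj11]{Fuj11}
O.~Fujino, \emph{Fundamental theorems for the log minimal model
program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[KK10]{KK10}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are
Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Kol86]{Kol86}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann.
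of Math. \textbf{124} (1986), 171--202.

\bibitem[Kol11]{Kol11}
J.~Koll\'ar, \emph{A local version of the Kawamata--Viehweg vanishing
theorem}, Pure Appl. Math. Q. \textbf{7} (2011), 1477--1494.

\bibitem[Kov11]{Kov11}
S.~J. Kov\'acs, \emph{Irrational centers}, Pure Appl. Math. Q.
\textbf{7} (2011), 1495--1515.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer,
2004.

\bibitem[QSZ26]{QSZ26}
C.~Qing, H.~Sun and X.~Zhou, \emph{An injectivity theorem for log
canonical pairs}, arXiv:2612.39374.

\bibitem[Sza94]{Sza94}
E.~Szab\'o, \emph{Divisorial log terminal singularities}, J. Math.
Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\bibitem[Tak95]{Tak95}
K.~Takegoshi, \emph{Higher direct images of canonical sheaves
tensorized with semi-positive vector bundles by proper K\"ahler
morphisms}, Math. Ann. \textbf{303} (1995), 389--416.

\bibitem[Wu19]{Wu19}
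X.~Wu, \emph{On the hard Lefschetz theorem for pseudoeffective line
bundles}, arXiv:1911.13253.

\end{thebibliography}

\end{document}
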